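\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Combinatorial zeta functions with holonomy]{Combinatorial zeta functions with holonomy and higher Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benard, Chaubet, Dang and Schick showed that the closed geodesics in the codimension one skeleton of a triangulated oriented manifold determine its first Betti number. We attach a holonomy to closed paths in that skeleton and obtain polynomial zeta functions whose vanishing orders, at universal points, give all the Betti numbers. For proper cocompact actions, the analogous functions give $L^2$-Betti numbers and Novikov--Shubin invariants.

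We also show that lengths and signs alone do not suffice. Using the lattices $E_7$ and $E_8$, we construct triangulated manifolds of dimensions $8$ and $9$ with equal combinatorial length spectra and different Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}

A closed geodesic of a hyperbolic manifold has a length and a holonomy. On a closed oriented surface, the lengths determine the Euler characteristic through the order at zero of the Ruelle zeta function, and this remains true in variable negative curvature \cite{DZ}. In higher dimensions one reaches the individual Betti numbers by twisting the Selberg zeta function with exterior powers of the holonomy, see \cite{Fried,BO}.

Benard, Chaubet, Dang and Schick \cite{BCDS} found a combinatorial version of the first of these facts. For a closed oriented triangulated $n$-manifold $M$, they form an Euler product over the closed geodesics of the $(n-1)$-skeleton, and prove that it vanishes to order $b_1(M)$ at $1/(n+2)$. They deduce that for $n\leqslant4$ the numbers of simplices and of closed geodesics of each length and sign determine all Betti numbers. The purpose of this paper is to treat all degrees and all dimensions, and to decide whether that deduction extends.

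Throughout, a triangulated manifold is a simplicial complex $X$ which is a topological manifold without boundary, of dimension $n\geqslant2$. We write $X^{(q)}$ for its set of $q$-simplices. Each simplex is given an orientation, and $[\sigma:\nu]=\pm1$ is the coefficient of the facet $\nu$ in the boundary of $\sigma$.

\begin{definition}
A \emph{step} is a pair $(\sigma,\sigma')$ of distinct $(n-1)$-simplices with a common facet $\nu$. It is a \emph{corner} if $\sigma$ and $\sigma'$ lie in a common $n$-simplex, and it is \emph{straight} otherwise. Its sign is $\varepsilon(\sigma,\sigma')=-[\sigma:\nu][\sigma':\nu]$.

A \emph{closed path} of length $q$ is a sequence $(\sigma_i)_{i\in\ZZ/q}$ in which every $(\sigma_i,\sigma_{i+1})$ is a step. A \emph{loop} $\gamma$ is a closed path up to rotation. We write $|\gamma|$ for its length and $\varepsilon_\gamma$ for the product of the signs of its steps. The set of \emph{primitive} loops, those which are not proper powers, is denoted by $\mathcal L$.
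\end{definition}

The closed geodesics of \cite{BCDS} are the loops without corners, and $\varepsilon_\gamma$ is their reversing index.

To define the holonomy we make every simplex regular. Take orthonormal vectors $e_v$ indexed by the vertices of $X$. For a simplex $\sigma$, let $\CC^\sigma$ be the span of the $e_v$ with $v\in\sigma$, put $\one_\sigma=\sum_{v\in\sigma}e_v$, and let $V_\sigma$ be the orthogonal complement of $\one_\sigma$ in $\CC^\sigma$. We regard $\Lambda^pV_\sigma$ as the space of constant $p$-forms on $\sigma$. If $\sigma$ is an $(n-1)$-simplex and $\nu=\sigma\setminus\{v\}$, the inward unit normal to $\nu$ in $\sigma$ is
\begin{equation}\label{eq:normal}
u_{\sigma,\nu}=\sqrt{\tfrac n{n-1}}\,\bigl(e_v-\tfrac1n\one_\sigma\bigr).
\end{equation}

\begin{definition}
Let $(\sigma,\sigma')$ be a step with common facet $\nu$. Write $\omega\in\Lambda^pV_\sigma$ as $\eta+\theta\wedge u_{\sigma,\nu}$, with $\eta\in\Lambda^pV_\nu$ and $\theta\in\Lambda^{p-1}V_\nu$. Define $h_p(\sigma,\sigma')\colon\Lambda^pV_\sigma\to\Lambda^pV_{\sigma'}$ by
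\[
h_p(\sigma,\sigma')\,\omega=
\begin{cases}
\eta&\text{if the step is straight},\\
-\frac1n\,\theta\wedge u_{\sigma',\nu}&\text{if it is a corner}.
\end{cases}
\]
The \emph{holonomy} $h_p(\gamma)$ of a loop is the composite of these maps along $\gamma$. Its characteristic polynomial does not depend on the starting point.
\end{definition}

So straight steps carry the tangential part of a form, and corners carry its normal part. The holonomy depends only on the positions of the corners and on the way vertices are exchanged along the loop. Our first result is the following.

\begin{theorem}\label{thm:betti}
Let $M$ be a closed triangulated $n$-manifold, let $0\leqslant p\leqslant n-1$, and put
\[
c_p=n+2-\frac{np}{n-1}.
\]
The product
\[
\zeta_p(z)=\prod_{\gamma\in\mathcal L}\det\bigl(\Id-\varepsilon_\gamma z^{|\gamma|}h_p(\gamma)\bigr)
\]
converges near $0$ to a polynomial of degree at most $\binom{n-1}p|M^{(n-1)}|$. Its order of vanishing at $z=1/c_p$ is $b_{n-1-p}(M)$. If $M$ is orientable, this is $b_{p+1}(M)$.
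\end{theorem}

\begin{remark}
The number $h_0(\gamma)$ is $1$ if $\gamma$ is a geodesic and $0$ otherwise, and $c_0=n+2$. The case $p=0$ is therefore the main theorem of \cite{BCDS}.
\end{remark}

A loop of length $q$ only affects the coefficients of $\zeta_p$ of degree at least $q$. This gives a finite version of the theorem.

\begin{corollary}
Let $M$ be a closed orientable triangulated $n$-manifold and let $1\leqslant k\leqslant n$. Then $b_k(M)$ is determined by the lengths, signs and holonomies $h_{k-1}$ of the primitive loops of length at most $\binom{n-1}{k-1}|M^{(n-1)}|$.
\end{corollary}

Now let a discrete group $\pi$ act simplicially on a triangulated $n$-manifold $X$, \emph{properly and cocompactly}, that is, with finite stabilizers and finitely many orbits of simplices. The stabilizer $\pi_\gamma$ of a loop is finite, and we put
\[
\zeta^{(2)}_p(z)=\prod_{\gamma\in\pi\backslash\mathcal L}\det\bigl(\Id-\varepsilon_\gamma z^{|\gamma|}h_p(\gamma)\bigr)^{1/|\pi_\gamma|},
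\]
each factor being $1$ at $z=0$. The $L^2$-invariants in the next statement are recalled in \S\ref{sec:L2}.

\begin{theorem}\label{thm:L2}
Let $0\leqslant p\leqslant n-1$ and $j=n-1-p$. Let $b$ be the $j$-th $L^2$-Betti number of $(X,\pi)$, and $\alpha$ the Novikov--Shubin invariant of the simplicial Laplacian $\Delta_j$. The product $\zeta_p^{(2)}$ converges near $0$ and continues analytically along $[0,1/c_p)$. Define $f$ by
\[
\zeta^{(2)}_p\Bigl(\frac1{c_p+s}\Bigr)=s^{b}f(s),\qquad s>0.
\]
\begin{enumerate}
\item We have $\log f(s)=o(|\log s|)$ as $s\to0^+$. The limit $f(0^+)$ exists, and it is positive exactly when $\Delta_j$ is of determinant class.
\item For every integer $m\geqslant1$,
\[
\min(\alpha,m)=m+\liminf_{s\to0^+}\frac{\log\bigl(1+|(\log f)^{(m)}(s)|\bigr)}{\log s}.
\]
\item We have $\alpha=\infty^+$ exactly when $\log f$ extends holomorphically to a neighbourhood of $0$.
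\end{enumerate}
In particular, $\zeta_p^{(2)}$ determines both $b$ and $\alpha$.
\end{theorem}

For $p=0$ and free actions, part (1) is proved in \cite{BCDS}. That paper ends with two questions: whether its result extends to proper actions, and whether the remaining factor $f$ encodes the Novikov--Shubin invariant. Theorem \ref{thm:L2} answers both positively.

Our last result shows that some information beyond lengths and signs is necessary. The \emph{pattern} of a closed path of length $q$ is the set of those $i\in\ZZ/q$ for which the $i$-th step is a corner.

\begin{theorem}\label{thm:counter}
Let $n=8$ or $n=9$. There are closed connected oriented PL triangulated $n$-manifolds $M$ and $M'$ such that:
\begin{enumerate}
\item they have the same number of simplices of each dimension;
\item they have the same number of closed paths of each length, sign and pattern;
\item $b_3(M)>b_3(M')$ and $b_4(M)>b_4(M')$.
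\end{enumerate}
In particular, they have the same number of primitive closed geodesics of each length and sign, and the same function $\zeta_0$.
\end{theorem}

Thus the conclusion of \cite{BCDS} for $n\leqslant4$ is false in general. The dimensions $5,6,7$ and $n\geqslant10$ are not decided here.

\medbreak
Theorems \ref{thm:betti} and \ref{thm:L2} follow the strategy of \cite{BCDS}, which is to write a Laplacian as a constant minus a transfer operator. For the simplicial Laplacian of a lower degree, the diagonal involves the number of cofaces of each simplex and is in general not constant. We stay in degree $n-1$ and change the coefficients to constant $p$-forms. The resulting Laplacian satisfies
\[
L_p=c_p\Id-T_p,
\]
and its kernel is isomorphic to $H_{n-1-p}(M;\CC)$. For Theorem \ref{thm:counter}, we triangulate a torus so symmetrically that a representation occurring in its homology is missing from its two top chain groups. We then glue along this torus in two ways which differ only through that representation.

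Homology in higher degrees has been related to random walks on the corresponding skeleta in \cite{PR,MS}, and H\"opfner \cite{Hoepfner} obtains Novikov--Shubin invariants in this way. Those walks have transition weights which depend on the local geometry. For quotients of the buildings of $\mathrm{PGL}_n$, Kang and Yu \cite{KY} prove an Ihara-type identity involving geodesics of all dimensions.

The operator $L_p$ is a cellular sheaf Laplacian in the sense of \cite{HG}. We compute its kernel with the double complex of Zeeman \cite{Zeeman}; Licht \cite{Licht} uses a closely related double complex for finite element forms on skeleta. Our gluing argument is a form of the transplantation method \cite{Sunada,Buser,Berard}. The idea that only the representations which actually occur need to be matched is due to Pesce \cite{Pesce}. For flat Riemannian manifolds which are isospectral in some degrees only, see \cite{MR}.

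\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we compute $L_p$ and its kernel, and recall the $L^2$-invariants. Theorems \ref{thm:betti} and \ref{thm:L2} are proved in \S\ref{sec:zeta}, and Theorem \ref{thm:counter} in \S\ref{sec:counter}. An example and some open questions are in \S\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\pi$ acts properly and cocompactly on a triangulated $n$-manifold $X$. For a closed manifold we may take $\pi$ trivial.

\subsection{The Laplacian with coefficients in constant forms}
Let $P_\sigma$ denote the orthogonal projection onto $V_\sigma$, and also its exterior powers. Put
\[
C_q(X;\Lambda^p)=\bigoplus_{\sigma\in X^{(q)}}\Lambda^pV_\sigma\cdot\sigma,
\qquad
\partial(\omega\cdot\sigma)=\sum_{\nu}[\sigma:\nu]\,P_\nu\omega\cdot\nu,
\]
where $\nu$ runs over the facets of $\sigma$. Since $P_\nu P_\sigma=P_\nu$ for $\nu\subset\sigma$, this is a chain complex. For $p=0$ it is the simplicial chain complex. An element $g\in\pi$ sends $\omega\cdot\sigma$ to $\pm g\omega\cdot g\sigma$, with the sign given by the orientations. We declare the summands orthogonal, so that
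\[
\partial^*(\omega\cdot\nu)=\sum_{\sigma}[\sigma:\nu]\,\omega\cdot\sigma,
\]
the sum being over the simplices with facet $\nu$. Let $L_p=\partial^*\partial+\partial\partial^*$ on $C_{n-1}(X;\Lambda^p)$.

\begin{proposition}\label{prop:lapl}
We have $L_p=c_p\Id-T_p$, where
\[
T_p(\omega\cdot\sigma)=\sum_{(\sigma,\sigma')\text{ a step}}\varepsilon(\sigma,\sigma')\,h_p(\sigma,\sigma')\omega\cdot\sigma'.
\]
\end{proposition}

\begin{proof}
We compute the component of $L_p(\omega\cdot\sigma)$ at an $(n-1)$-simplex $\sigma'$. It is zero unless $\sigma'=\sigma$ or $(\sigma,\sigma')$ is a step.

Suppose $\sigma'=\sigma$. Exactly two $n$-simplices contain $\sigma$, so $\partial\partial^*$ contributes $2\omega$. The operator $\partial^*\partial$ contributes
\[
\sum_\nu P_\nu\omega=n\omega-\sum_\nu u_{\sigma,\nu}\wedge\iota_{u_{\sigma,\nu}}\omega,
\]
where $\iota$ denotes contraction. By \eqref{eq:normal}, the normals are the vectors $\sqrt{n/(n-1)}\,P_\sigma e_v$ with $v\in\sigma$. Hence $\sum_\nu\langle x,u_{\sigma,\nu}\rangle u_{\sigma,\nu}=\frac n{n-1}x$ for $x\in V_\sigma$. The last sum in the display is the extension of this map as a derivation, so it equals $\frac{np}{n-1}\omega$. The total is $c_p\omega$.

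Suppose that $(\sigma,\sigma')$ is a step, with common facet $\nu$, sign $\varepsilon$ and normals $u,u'$. Write $\omega=\eta+\theta\wedge u$. Then $\partial^*\partial$ contributes $-\varepsilon\eta$. If the step is straight, $\partial\partial^*$ contributes nothing.

If it is a corner in the $n$-simplex $\tau$, then $\partial^2\tau=0$ gives $[\tau:\sigma][\tau:\sigma']=\varepsilon$, and $\partial\partial^*$ contributes $\varepsilon P_{\sigma'}\omega$. By \eqref{eq:normal} we have $\langle u,u'\rangle=1/n$, so $P_{\sigma'}\omega=\eta+\frac1n\theta\wedge u'$. The tangential terms cancel, leaving $\frac\varepsilon n\theta\wedge u'$. In both cases the result is $-\varepsilon h_p(\sigma,\sigma')\omega$.
\end{proof}

\begin{proposition}\label{prop:homotopy}
There is a complex $Z^0\to Z^1\to\dots\to Z^n$ of finitely generated projective $\CC\pi$-modules with the following property. For every $p$, the complex $C_\bullet(X;\Lambda^p)$ is chain homotopy equivalent over $\CC\pi$ to the truncation $Z^p\to\dots\to Z^n$, with $Z^{p+i}$ placed in degree $n-i$. Consequently
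\[
H_{n-1}\bigl(C_\bullet(X;\Lambda^p)\bigr)\cong H_{n-1-p}(X;\CC).
\]
\end{proposition}

\begin{proof}
For $i,q\geqslant0$ put
\[
D^i_q=\bigoplus_{\sigma\in X^{(q)}}\Lambda^{i+1}\CC^\sigma\cdot\sigma .
\]
Define $\partial\colon D_q^i\to D^i_{q-1}$ as above, but with the coordinate projections $\CC^\sigma\to\CC^\nu$. Define $\delta\colon D_q^i\to D_q^{i+1}$ by $\delta(\omega\cdot\sigma)=(\one_\sigma\wedge\omega)\cdot\sigma$. These two differentials commute. The modules $D_q^i$ and $C_q(X;\Lambda^p)$ are finite sums of modules induced from finite-dimensional representations of finite groups, so they are finitely generated and projective.

Since $\CC^\sigma=\CC\one_\sigma\oplus V_\sigma$, exterior multiplication by $\one_\sigma$ gives an exact sequence
\begin{equation}\label{eq:columns}
0\to C_q(X;\Lambda^p)\to D_q^p\to D_q^{p+1}\to\dots\to D_q^n\to0 .
\end{equation}
Its first map commutes with $\partial$, because $P_\nu x$ and the coordinate projection of $x$ to $\CC^\nu$ differ by a multiple of $\one_\nu$.

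The space $\Lambda^{i+1}\CC^\sigma$ has a basis indexed by the $i$-faces of $\sigma$. So $(D^i_\bullet,\partial)$ is the direct sum, over $\lambda\in X^{(i)}$, of the relative complexes $C_\bullet(X,X_\lambda)$, where $X_\lambda$ consists of the simplices not containing $\lambda$. Such a complex computes the local homology of $X$ at an interior point of $\lambda$, which is concentrated in degree $n$. With $Z^i=\ker(\partial\colon D_n^i\to D_{n-1}^i)$, we get an exact sequence
\begin{equation}\label{eq:rows}
0\to Z^i\to D_n^i\to D^i_{n-1}\to\dots\to D_0^i\to0 .
\end{equation}
It splits, so $Z^i$ is finitely generated and projective. The maps $\delta$ make $Z$ a complex.

Form the total complex of the $D^i_q$ with $i\geqslant p$, placing $D^i_q$ in degree $q-i+p$. By \eqref{eq:columns} and \eqref{eq:rows}, both $C_\bullet(X;\Lambda^p)$ and the truncation of $Z$ map to it by quasi-isomorphisms. A quasi-isomorphism of bounded complexes of projective modules is a chain homotopy equivalence. This proves the first assertion. Applying it to $p$ and to $0$, we see that both groups in the second assertion are isomorphic to $H^{p+1}(Z)$.
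\end{proof}

\subsection{$L^2$-invariants}\label{sec:L2}
The operators above extend to bounded operators on the Hilbert completions of the chain groups. A bounded equivariant operator $S$ on the completion of $C_q(X;\Lambda^p)$, with diagonal blocks $S_{\sigma\sigma}$, has von Neumann trace
\[
\tr_\pi S=\sum_{\sigma\in\pi\backslash X^{(q)}}\frac{\tr S_{\sigma\sigma}}{|\pi_\sigma|}.
\]
If $S\geqslant0$, its spectral density function is $F_S(\lambda)=\tr_\pi\chi_{[0,\lambda]}(S)$. We put $F_S^+=F_S-F_S(0)$.

The $j$-th $L^2$-Betti number of $(X,\pi)$ is $F_{\Delta_j}(0)$. The Novikov--Shubin invariant of $S$ is
\[
\liminf_{\lambda\to0^+}\frac{\log F_S^+(\lambda)}{\log\lambda}=\sup\{\beta\geqslant0: F_S^+(\lambda)=O(\lambda^\beta)\},
\]
unless $F_S^+$ vanishes near $0$, in which case it is the symbol $\infty^+$. The operator $S$ is of determinant class if $\int_{0^+}^\infty\log\lambda\,dF_S(\lambda)>-\infty$, or equivalently if $\int_0^1F_S^+(\lambda)\,d\lambda/\lambda<\infty$.

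Write $F\simeq F'$ if $F(\lambda/C)\leqslant F'(\lambda)\leqslant F(C\lambda)$ for some $C\geqslant1$ and all small $\lambda\geqslant0$. This relation preserves the value at $0$, the Novikov--Shubin invariant and the determinant class property. We use the homotopy invariance theorem of Gromov and Shubin \cite{GS}, see also \cite[\S2.1]{Lueck}: if two bounded complexes of finitely generated Hilbert $\mathcal N(\pi)$-modules are chain homotopy equivalent, then in each degree the spectral density functions of their Laplacians are related by $\simeq$.

\begin{lemma}\label{lem:density}
We have $F_{L_p}\simeq F_{\Delta_{n-1-p}}$.
\end{lemma}

\begin{proof}
Tensor the equivalences of Proposition \ref{prop:homotopy}, for $p$ and for $0$, with $\ell^2(\pi)$. The Laplacian at $Z^{p+1}$ involves only $Z^p\to Z^{p+1}\to Z^{p+2}$, so it is the same for $Z$ and for its truncation. Its spectral density function is therefore equivalent to both functions in the statement.
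\end{proof}

\section{Betti numbers and zeta functions with holonomy}\label{sec:zeta}

Both theorems use the following trace formula.

\begin{lemma}\label{lem:trace}
For $q\geqslant1$,
\begin{equation}\label{eq:trace}
\tr_\pi T_p^q=\sum_{\substack{\gamma\in\pi\backslash\mathcal L\\ |\gamma|\text{ divides }q}}\frac{|\gamma|}{|\pi_\gamma|}\,\tr\Bigl(\bigl(\varepsilon_\gamma h_p(\gamma)\bigr)^{q/|\gamma|}\Bigr).
\end{equation}
For small $|z|$, the product $\zeta_p^{(2)}(z)$ converges and equals $\exp\tr_\pi\log(\Id-zT_p)$.
\end{lemma}

\begin{proof}
The block $(T_p^q)_{\sigma\sigma}$ is the sum of the signed holonomies of the closed paths of length $q$ starting at $\sigma$. So $\tr_\pi T_p^q$ is the sum of their traces over the $\pi$-orbits of closed paths of length $q$, each orbit being weighted by the inverse of the order of its stabilizer.

Each such path is a power of a unique primitive loop $\gamma$, and exactly $|\gamma|$ paths arise from $\gamma$. The group $\pi_\gamma$ permutes these, so the weights of their orbits add up to $|\gamma|/|\pi_\gamma|$. This proves \eqref{eq:trace}.

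The number of orbits of closed paths grows at most exponentially with the length, and $\|h_p(\gamma)\|\leqslant1$. For small $|z|$ we may therefore multiply \eqref{eq:trace} by $-z^q/q$, sum over $q$ and rearrange. The left side becomes $\tr_\pi\log(\Id-zT_p)$, and the right side becomes
\[
-\sum_{\gamma\in\pi\backslash\mathcal L}\frac1{|\pi_\gamma|}\sum_{k\geqslant1}\frac1k\tr\Bigl(\bigl(\varepsilon_\gamma z^{|\gamma|}h_p(\gamma)\bigr)^k\Bigr)=\log\zeta_p^{(2)}(z).\qedhere
\]
\end{proof}

\subsection{The compact case}
\begin{proof}[Proof of Theorem \ref{thm:betti}]
Lemma \ref{lem:trace}, with $\pi$ trivial, gives $\zeta_p(z)=\det(\Id-zT_p)$. This is a polynomial of degree at most $\dim C_{n-1}(M;\Lambda^p)=\binom{n-1}p|M^{(n-1)}|$. By Proposition \ref{prop:lapl},
\[
\zeta_p(z)=\prod_\lambda\bigl(1-z(c_p-\lambda)\bigr),
\]
where $\lambda$ runs over the eigenvalues of the self-adjoint operator $L_p$, with multiplicity. The order at $1/c_p$ is thus $\dim\ker L_p$. Finite-dimensional Hodge theory identifies $\ker L_p$ with $H_{n-1}(C_\bullet(M;\Lambda^p))$, which has dimension $b_{n-1-p}(M)$ by Proposition \ref{prop:homotopy}. The last assertion is Poincar\'e duality.
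\end{proof}

\subsection{Proper actions and Novikov--Shubin invariants}
\begin{proof}[Proof of Theorem \ref{thm:L2}]
Put $F=F_{L_p}$ and $D=\tr_\pi\Id$. By Lemma \ref{lem:density}, we can read $b$, $\alpha$ and the determinant class property from $F$. By Lemma \ref{lem:trace} and Proposition \ref{prop:lapl},
\[
\log\zeta_p^{(2)}(z)=\int_{[0,\|L_p\|]}\log\bigl(1-z(c_p-\lambda)\bigr)\,dF(\lambda),
\]
and the right side is analytic near $[0,1/c_p)$. Setting $z=1/(c_p+s)$ and removing the atom at $0$ gives
\begin{equation}\label{eq:logf}
\log f(s)=\int_{0^+}^{\infty}\log(s+\lambda)\,dF(\lambda)-D\log(c_p+s).
\end{equation}
The rest is a standard study of this integral.

(1) For $0<s<1/2$, the functions $\log(s+\lambda)/\log s$ are uniformly bounded on $(0,\|L_p\|]$, and they tend to $0$ pointwise as $s\to0^+$. Dominated convergence gives the first claim. By monotone convergence, the integral in \eqref{eq:logf} tends to $\int_{0^+}^\infty\log\lambda\,dF(\lambda)\in[-\infty,\infty)$. This gives the second.

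(2) Put
\[
\Phi(s)=\int_{0^+}^\infty\frac{s^m\,dF(\lambda)}{(s+\lambda)^m}=m\int_0^\infty\frac{F^+(st)}{(1+t)^{m+1}}\,dt .
\]
Differentiating \eqref{eq:logf}, we find that the ratio of $s^m\bigl(1+|(\log f)^{(m)}(s)|\bigr)$ to $s^m+\Phi(s)$ stays between two positive constants as $s\to0^+$. So the right side of (2) is the supremum of the $\beta$ for which $s^m+\Phi(s)=O(s^\beta)$.

The first expression for $\Phi$ gives $\Phi(s)\geqslant2^{-m}F^+(s)$, so this supremum is at most $\min(\alpha,m)$. Conversely, let $0\leqslant\beta<m$ and suppose $F^+(\lambda)=O(\lambda^\beta)$ near $0$. As $F^+$ is bounded, the same estimate holds on $(0,\infty)$, and the second expression gives $\Phi(s)=O(s^\beta)$. This proves (2).

(3) If $F^+$ vanishes near $0$, then \eqref{eq:logf} is holomorphic near $s=0$. Conversely, suppose $\log f$ extends. Then the Stieltjes transform $\int_{0^+}^\infty(s+\lambda)^{-1}dF(\lambda)$ extends holomorphically to a disc around $0$, and it is real on the real diameter. By the Stieltjes inversion formula, $dF$ has no mass on some interval $(0,\epsilon)$.
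\end{proof}

\section{Equal length spectra and different Betti numbers}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. We fix $n\in\{8,9\}$.

For a finite simplicial complex $Y$, let $C_q(Y)$ be its complex chain group. Let $\overline C_q(Y)$ be the vector space with orthonormal basis the unoriented $q$-simplices, and let $\overline\partial$ send a simplex to the sum of its facets. Suppose a finite group acts simplicially on an $(n-1)$-dimensional complex $Y$. We call an irreducible representation \emph{visible} on $Y$ if it occurs in $C_q(Y)$ or $\overline C_q(Y)$ for $q=n-1$ or $q=n-2$. We will use the following criterion twice.

\begin{lemma}\label{lem:invisible}
Let $E$ be a representation of the group. Suppose that each simplex of $Y$ of dimension $n-1$ or $n-2$ is preserved, together with its orientation, by a subgroup which has no nonzero fixed vector in $E$. Then no irreducible constituent of $E$ is visible on $Y$.
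\end{lemma}

\begin{proof}
An equivariant map from $C_q(Y)$ or $\overline C_q(Y)$ to $E$ sends each basis simplex to a vector fixed by the corresponding subgroup, hence to zero.
\end{proof}

\subsection{Two symmetric tori}

\begin{proposition}\label{prop:torus}
There is a PL triangulated torus $N$ of dimension $n-1$, and a finite group $G$ of order divisible by $3$ acting on it faithfully, simplicially and preserving the orientation, such that no irreducible constituent of $H_3(N;\CC)$ is visible on $N$.
\end{proposition}

\begin{proof}
Let $d=n-1$, and let $Q$ be the root lattice $E_d$ in a Euclidean space $V$, with roots of length $\sqrt2$. We use the classical description of its Delaunay tessellation \cite{CS}. All edges have length $\sqrt2$. For $E_8$, the cells are regular simplices and regular cross-polytopes. For $E_7$, they are regular simplices and copies of Gosset's polytope $3_{21}$. The facets of $3_{21}$ are regular simplices and regular cross-polytopes, and each of the latter is orthogonal to a root.

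Let $\widetilde G$ be the group of affine isometries of $V$ which preserve $Q$. It contains the reflection in every hyperplane $\langle x,a\rangle=k$, where $a$ is a root and $k\in\ZZ$. In particular, it contains the reflection exchanging any two lattice points at distance $\sqrt2$.

We refine the tessellation to a $\widetilde G$-invariant triangulation, keeping the cells which are already simplices. For $E_8$, we cone each cross-polytope from its centre. For $E_7$, we first cut each $3_{21}$ into pyramids from its centre. A cross-polytope facet $B$ spans a reflecting hyperplane of $\widetilde G$. So the two pyramids over $B$ are mirror images, and the segment joining their apexes $c,c'$ passes through the centre of $B$. We triangulate their union as the join $[c,c']*\partial B$.

Divide the vertices of a simplex of this triangulation into two blocks, the lattice points and the centres. Every transposition within a block is induced by a reflection in $\widetilde G$ which fixes the other vertices of the simplex. For two lattice points this holds because all the other vertices are equidistant from them. For two centres $c,c'$ we use the reflection in $B$.

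Let $\sigma$ be a simplex of dimension $d$ or $d-1$, and let $R$ be the group generated by these reflections. Its orientation-preserving subgroup $R^+$ permutes the vertices of $\sigma$ evenly. We claim that $R^+$, acting through linear parts, has no nonzero fixed vector in $\Lambda^3V$.

Since $\sigma$ has at least $d$ vertices in at most two blocks, the normals of the generating reflections span a subspace $V_R$ of dimension at least $d-2$. A vector fixed by $R^+$ is a sum $\omega_++\omega_-$, where each generating reflection acts on $\omega_\pm$ by $\pm1$. For every normal $a$ we then have $\iota_a\omega_+=0$ and $a\wedge\omega_-=0$. The first condition puts $\omega_+$ in $\Lambda^3(V_R^\perp)$, which is zero since $\dim V_R^\perp\leqslant2$. The second makes $\omega_-$ divisible by the volume element of $V_R$, so $\omega_-=0$ since $\dim V_R\geqslant5$. This proves the claim.

Choose a multiple $\ell$ of $3$ so large that the triangulation descends to a simplicial complex $N=V/\ell Q$. Let $G$ be the quotient by $\ell Q$ of the orientation-preserving subgroup of $\widetilde G$. Then $H_3(N;\CC)=\Lambda^3V\otimes\CC$, and Lemma \ref{lem:invisible} applies.
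\end{proof}

Let $\chi$ be the character of $G$ on $H_3(N;\CC)$. It takes integer values. If $\rho$ is visible on $N$, with character $\chi_\rho$, then $\langle\chi,\chi_\rho\rangle=0$.

To make our manifolds connected we need a second, simpler example. Let $\Sigma$ be the boundary of an $n$-simplex. As $n+1\geqslant9$, we can choose three disjoint $3$-cycles $k_1,k_2,k_3$ of its vertices. They generate a group $K\cong(\ZZ/3)^3$, which preserves the orientation of $\Sigma$. Let $\xi=e^{2\pi i/3}$, let $\kappa_0$ be the character of $K$ with $\kappa_0(k_1)=\kappa_0(k_2)=\kappa_0(k_3)=\xi$, and put $K_0=\ker\kappa_0$.

A simplex of $\Sigma$ of dimension at least $n-2$ omits at most two vertices, so it contains the support of some $k_i$. By Lemma \ref{lem:invisible}, the characters $\kappa_0^{\pm1}$ are not visible on $\Sigma$.

\subsection{Gluing and transplantation}
The group $\Gamma=G\times K$ acts on
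\[
N_0=N\times K\qquad\text{and}\qquad N_1=N_2=N_3=G\times\Sigma .
\]
Each action preserves an orientation and is free at a generic point.

Triangulate $N_r\times[0,1]$ invariantly by cutting it into three layers and coning each prism from its barycentre, in order of increasing dimension. The two ends keep the triangulation of $N_r$. After enough barycentric subdivisions relative to the ends, the middle layer contains a free $\Gamma$-orbit of $n$-simplices which are at least three edges away from each other and from the ends. Choose one such orbit for each $r\geqslant1$, and three such orbits, equally far apart, for $r=0$. Remove the interiors of these simplices.

For $r=1,2,3$, glue the holes of $N_r\times[0,1]$ to the $r$-th orbit of holes of $N_0\times[0,1]$, by an equivariant orientation-reversing simplicial isomorphism. We get an oriented PL manifold $W$ with an action of $\Gamma$ and with boundary $\bigsqcup_r N_r\times\{0,1\}$. It is connected, because for each $r\geqslant1$ every component of $N_r\times[0,1]$ has been joined to every component of $N_0\times[0,1]$.

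A \emph{twisted permutation} $A$ of a finite set $I$ consists of a permutation $a$ of $I$ and elements $g_i\in\Gamma$ for $i\in I$. It acts on $N_r\times I$ by $A(x,i)=(g_ix,a(i))$, and in the same way on $E\otimes\CC^I$ for any representation $E$ of $\Gamma$. Given twisted permutations $\mathbf A=(A_0,\dots,A_3)$ of $I$, let $M(\mathbf A)$ be obtained from $W\times I$ by gluing $N_r\times\{1\}\times I$ to $N_r\times\{0\}\times I$ through $A_r$.

This is a closed oriented PL manifold, and its numbers of simplices depend only on $|I|$. It is a simplicial complex, because all the gluings are made along full subcomplexes which were at least three edges apart.

\begin{lemma}\label{lem:transplant}
Let $\mathbf A,\mathbf A'$ be two such quadruples on the same set $I$. Suppose that for every irreducible unitary representation $E$ of $\Gamma$ there is a unitary operator $U_E$ on $E\otimes\CC^I$ such that
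\[
U_EA_r=A_r'U_E\qquad\text{whenever $E$ is visible on $N_r$.}
\]
Then $M(\mathbf A)$ and $M(\mathbf A')$ have the same number of closed paths of each length, sign and pattern.
\end{lemma}

\begin{proof}
The $U_E$ form a unitary element $U$ of
\[
\CC\Gamma\otimes\End(\CC^I)\cong\bigoplus_E\End(E\otimes\CC^I).
\]
For every unitary $\Gamma$-module $C$, it acts unitarily on $C\otimes\CC^I$. It commutes with all maps $\varphi\otimes\Id$ for which $\varphi$ is $\Gamma$-equivariant.

Let $C_q^\circ$ be spanned by the $q$-simplices of $W$ which are not in its boundary. Representing each glued simplex at level $0$, we identify the $q$-chains of either manifold with the orthogonal sum
\[
\Bigl(C_q^\circ\oplus\bigoplus_r C_q(N_r)\Bigr)\otimes\CC^I .
\]
On $C_q^\circ$, the boundary operator of $W$ has equivariant components $\partial^\circ$, with values in $C_{q-1}^\circ$, and $\partial_r^0,\partial_r^1$, with values in the chains of the two copies of $N_r$. The boundary operator of $M(\mathbf A)$ on $C_q^\circ\otimes\CC^I$ is
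\[
\partial^\circ+\sum_r\bigl(\partial_r^0+A_r\partial_r^1\bigr),
\]
and on the other summands it is that of $N_r$.

By hypothesis, $UA_r=A'_rU$ on $C_q(N_r)\otimes\CC^I$ for $q=n-1$ and $q=n-2$. So $U$ intertwines the boundary maps $C_n\to C_{n-1}\to C_{n-2}$ of the two manifolds. Being unitary, it also intertwines their adjoints. The same argument applies to $\overline\partial$.

Let $T_s$ and $T_c$ be the matrices indexed by $(n-1)$-simplices whose nonzero entries are the signs of the straight steps and of the corners, respectively. Let $\overline T_s,\overline T_c$ be the matrices of their absolute values. As in the proof of Proposition \ref{prop:lapl}, in degree $n-1$ we have
\[
\partial\partial^*=2+T_c,\quad \partial^*\partial=n-T_s-T_c,\quad
\overline\partial\,\overline\partial^*=2+\overline T_c,\quad \overline\partial^*\overline\partial=n+\overline T_s+\overline T_c .
\]
Hence each word in $T_s,T_c$ has the same trace for the two manifolds, and so does each word in $\overline T_s,\overline T_c$. Consider the closed paths whose pattern is prescribed by the word. The first trace is the sum of their signs, and the second is their number. The lemma follows.
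\end{proof}

\subsection{The choice of gluing maps}
Let $m=|G|$. For a twisted permutation $A$ of $I$ with all $g_i$ in $G$, and a representation $\rho$ of $G$, write $\tr_\rho A$ for its trace on $\rho\otimes\CC^I$.

\begin{lemma}\label{lem:mobius}
There are twisted permutations $B_\pm$ of sets $I_\pm$, with entries in $G$ and $B_\pm^m=1$, such that for every representation $\rho$ of $G$ and every $k\geqslant0$,
\begin{equation}\label{eq:mobius}
\tr_\rho B_+^k-\tr_\rho B_-^k=
\begin{cases}m^2\langle\chi,\chi_\rho\rangle&\text{if }\gcd(k,m)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $g\in G$ and a divisor $e$ of $m$, let $B(g,e)$ be the cyclic permutation of $e$ points with all entries equal to $g$. Then $\tr_\rho B(g,e)^k$ is $e\chi_\rho(g^k)$ if $e$ divides $k$, and $0$ otherwise. Consider the integers
\[
w(g,e)=\mu(e)\,\frac me\,\chi(g),
\]
where $\mu$ is the M\"obius function. Let $B_\pm$ be the disjoint union of $|w(g,e)|$ copies of $B(g,e)$, over the pairs with $\pm w(g,e)>0$. The left side of \eqref{eq:mobius} is
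\[
m\sum_{e\mid\gcd(k,m)}\mu(e)\ \sum_{g\in G}\chi(g)\chi_\rho(g^k).
\]
This is zero unless $\gcd(k,m)=1$. In that case $g\mapsto g^k$ is a bijection of $G$, and $\chi(g^k)=\chi(g)$ because $\chi$ is rational. The sum over $g$ is then $m\langle\chi,\chi_\rho\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $I=(I_+\sqcup I_-)\times K_0$. Define $A_0$ and $A_0'$ to preserve each subset $I_\pm\times\{t\}$, for $t\in K_0$, and to act there as follows:
\[
\begin{array}{c|cc}
 & I_+\times\{t\} & I_-\times\{t\}\\ \hline
A_0 & t\,B_+ & k_1t^{-1}B_-\\
A_0' & k_1t\,B_+ & t^{-1}B_-
\end{array}
\]
Here an element of $K$ multiplies all entries of $B_\pm$. The other gluing maps are ordinary permutations, with all entries $1$. Let $A_1=A_1'$ be a full cycle on the factor $I_+\sqcup I_-$. Let $A_2=A_2'$ and $A_3=A_3'$ be the translations by two generators of $K_0$. These three permutations generate a transitive group, so $M=M(\mathbf A)$ and $M'=M(\mathbf A')$ are connected. They satisfy (1).

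To prove (2), we check the hypothesis of Lemma \ref{lem:transplant} for $E=\rho\otimes\kappa$, where $\rho$ is an irreducible representation of $G$ and $\kappa$ is a character of $K$. If $E$ is visible on $N_0$, then $\langle\chi,\chi_\rho\rangle=0$. If it is visible on $N_r$ with $r\geqslant1$, then $\kappa\neq\kappa_0^{\pm1}$. There are three cases.

\emph{Case 1: $\kappa\neq\kappa_0^{\pm1}$.} Either $\kappa$ is trivial, or it maps $K_0$ onto the cube roots of unity. So there is $t_0\in K_0$ with $\kappa(t_0)=\kappa(k_1)$. By the table, the blocks of $A_0$ at $t_0t$ act in $E$ exactly as the blocks of $A_0'$ at $t$. Let $U_E$ be the translation by $t_0^{-1}$ in the factor $K_0$ of $I$. It intertwines $A_0$ with $A_0'$ and commutes with $A_1,A_2,A_3$.

\emph{Case 2: $\kappa=\kappa_0^{\pm1}$ and $\langle\chi,\chi_\rho\rangle=0$.} Only $r=0$ has to be considered. By \eqref{eq:mobius}, the unitary operators defined by $B_+$ and $B_-$ in $\rho$ have the same size and the same power traces. They are therefore unitarily equivalent to a single operator $B$. Both $A_0$ and $A_0'$ are then unitarily equivalent to the sum of $|K_0|$ copies of $B\oplus\kappa(k_1)B$.

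\emph{Case 3: $\kappa=\kappa_0^{\pm1}$ and $\langle\chi,\chi_\rho\rangle\neq0$.} Then $E$ is visible on no $N_r$, and we take $U_E=\Id$.

This proves (2). The statement on primitive closed geodesics follows by induction on the length, since the length and sign of a power are determined by those of its primitive root.

It remains to prove (3). The manifold $M$ is obtained from the mapping tori of the maps $A_r$ on $N_r\times I$ by removing disjoint balls and gluing the boundary spheres in pairs. This does not change homology in degrees $2\leqslant j\leqslant n-2$. For $r\geqslant1$ the mapping torus is a union of $S^{n-1}$-bundles over circles, and has no homology in those degrees. For such $j$, the Wang sequence gives
\[
b_j(M)=a_j+a_{j-1},
\]
where $a_i$ is the dimension of the fixed space of $A_0$ on
\[
H_i(N_0\times I;\CC)=H_i(N;\CC)\otimes\CC K\otimes\CC^I .
\]
Define $a_i'$ in the same way from $A_0'$.

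As $3$ divides $m$, we have $A_0^m=1$, so $a_i=\frac1m\sum_{k=0}^{m-1}\tr A_0^k$, and likewise for $a'_i$. If $3$ divides $k$, then $A_0^k=(A_0')^k$. Suppose it does not. For $y\in K$, the trace of $y^k$ on $\CC K$ is then $27$ if $y=1$ and $0$ otherwise. Since $k_1\notin K_0$, the only contribution to $\tr A_0^k$ comes from $I_+\times\{1\}$, and the only contribution to $\tr (A_0')^k$ comes from $I_-\times\{1\}$. By \eqref{eq:mobius},
\[
a_i-a_i'=27\,m\,\varphi(m)\,\langle\chi,\chi_{H_i(N;\CC)}\rangle,
\]
where $\varphi$ is Euler's function. This is nonnegative for every $i$, and positive for $i=3$. Hence $b_3(M)>b_3(M')$ and $b_4(M)>b_4(M')$.
\end{proof}

\section{An example and final remarks}\label{sec:final}

\begin{example}
Let $p=n-1$, so that $c_p=2$. Straight steps have zero holonomy, and a corner, with its sign, sends the oriented volume form of $\sigma$ to $1/n$ times that of $\sigma'$. Hence $nT_{n-1}$ is the adjacency matrix of the line graph of the dual graph of $M$. This graph is $2n$-regular, so the order of $\zeta_{n-1}$ at $1/2$ is $b_0(M)$, as Theorem \ref{thm:betti} predicts.

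For the boundary of a tetrahedron the line graph is the octahedron, with eigenvalues $4,0,0,0,-2,-2$. Thus
\[
\zeta_0(z)=1,\qquad \zeta_1(z)=(1-2z)(1+z)^2 .
\]
This triangulation has no closed geodesic at all.
\end{example}

\subsection*{Concluding remarks}
The example shows that for $p=n-1$ the product in Theorem \ref{thm:betti} cannot be restricted to geodesics. We do not know whether, for $0<p<n-1$, some other holonomy gives the same vanishing order with a product over geodesics only.

It is natural to expect that the numbers of simplices and of closed geodesics fail to determine the Betti numbers in every dimension $n\geqslant5$. We have proved this only for $n=8$ and $n=9$. The gluing construction works for all $n\geqslant8$. What is missing for $n\geqslant10$ is a substitute for Proposition \ref{prop:torus}, whose proof relies on the exceptional lattices.

\end{document}
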